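\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def \Z {\mathbb Z}
\def \cN {{\cal N}}

\title{On the Oberwolfach Problem with orders congruent to 34 modulo 48}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a 2-regular graph $F$ of order $v$, the Oberwolfach problem asks for a factorization of $K_v$, or of $K_v-I$ when $v$ is even, into copies of $F$.
The problem has been settled for $v\leq 100$, for certain orders which are prime or twice a prime, and for all $v$ beyond an unspecified bound.
We give a constructive solution for every $F$ and every $v\equiv 34\pmod{48}$, with no exceptions.
More generally, for these orders we show that $K_v-I$ has a factorization into any list of $(v-2)/2$ 2-regular graphs of order $v$ in which every multiplicity is divisible by 8. No restriction is placed on the cycle lengths or on the number of factor types. This gives an analogue, for factors with odd cycles, of H\"aggkvist's theorem on bipartite factors.
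We also prove the corresponding result for three families of complete equipartite graphs.
\end{abstract}

Keywords: 2-Factorizations, Oberwolfach Problem, Generalized Oberwolfach Problem, Hamilton-Waterloo Problem, Steiner Triple Systems.

\section{Introduction}

We use standard terminology from graph theory and design theory. A {\em 2-factor} of a graph $G$ is a spanning 2-regular subgraph, and a {\em 2-factorization} of $G$ is a partition of its edges into 2-factors. It is an {\em $F$-factorization} if each factor is isomorphic to $F$.
We write $[\ell_1^{b_1},\ldots,\ell_s^{b_s}]$ for the 2-regular graph with $b_i$ cycles of length $\ell_i$. For even $v$, the graph $K_v-I$ is the complete graph with a 1-factor removed. The graph $G[n]$ is obtained from $G$ by replacing each vertex with $n$ independent vertices and each edge with a copy of $K_{n,n}$.

Let $F$ be a 2-regular graph of order $v$. The Oberwolfach problem OP$(F)$ was posed by Ringel in 1967 for odd $v$, where it asks for an $F$-factorization of $K_v$. For even $v$ it asks for an $F$-factorization of $K_v-I$ \cite{HKR}. In the {\em generalized Oberwolfach problem} one prescribes several graphs $F_1,\ldots,F_t$, together with the number $\alpha_i$ of factors isomorphic to $F_i$. The case $t=2$ is the {\em Hamilton-Waterloo problem}.

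There is no solution to OP$(F)$ when $F$ is $[3^2]$, $[3^4]$, $[4,5]$ or $[3^2,5]$, and computer searches show that these are the only exceptions with $v\leq 100$ \cite{Deza,Meszka,Salassa}. The problem has been settled for all orders when the cycles of $F$ have equal length \cite{AH,ASSW,HS}, when $F$ has two cycles \cite{Traetta}, and when $F$ is bipartite \cite{BD,Haggkvist}. In the bipartite case different factors may be mixed, as in the following theorem of H\"aggkvist.

\begin{theorem}[\cite{Haggkvist}]
\label{Hag}
Let $v\equiv 2\pmod 4$ and let $F_1,\ldots,F_t$ be bipartite 2-regular graphs of order $v$. If $\alpha_1,\ldots,\alpha_t$ are non-negative even integers with sum $(v-2)/2$, then $K_v-I$ has a factorization into $\alpha_i$ copies of $F_i$, $1\leq i\leq t$.
\end{theorem}

Odd cycles have proved much harder to handle. Burgess, Danziger and Traetta \cite{BDT} solved most instances of the Hamilton-Waterloo problem for two uniform odd cycle lengths whose product divides the order. They drew attention to the lack of results for non-uniform factors, for factors of opposite parity, and for more than two factor types.

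Bryant and Scharaschkin \cite{BS} found the first infinite set of orders for which every instance of the Oberwolfach problem can be solved. This set was enlarged by Alspach, Bryant, Horsley, Maenhaut and Scharaschkin.

\begin{theorem}[\cite{ABHMS,BS}]
\label{primes}
There is a solution to {\rm OP}$(F)$ for every $F$ of order $2p$, where $p\equiv 5\pmod 8$ is prime, and for every $F$ whose order lies in a certain infinite set of primes congruent to $1$ modulo $16$.
\end{theorem}

These orders have density zero. By probabilistic methods, Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved the Oberwolfach and Hamilton-Waterloo problems for all sufficiently large orders, and Keevash and Staden \cite{KS} did the same for the generalized problem. Kang, Methuku and Oviedo \cite{KMO} have extended these results to dense regular graphs. As the thresholds are not explicit, these theorems do not settle any named order.

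In this paper we prove the following analogue of Theorem~\ref{Hag}, in which the factors are arbitrary.

\begin{theorem}
\label{main}
Let $v\equiv 34\pmod{48}$ and let $F_1,\ldots,F_t$ be 2-regular graphs of order $v$. If $\alpha_1,\ldots,\alpha_t$ are non-negative multiples of $8$ with sum $(v-2)/2$, then $K_v-I$ has a factorization into $\alpha_i$ copies of $F_i$, $1\leq i\leq t$.
\end{theorem}

\begin{cor}
\label{OP}
There is a solution to {\rm OP}$(F)$ for every 2-regular graph $F$ of order $v\equiv 34\pmod{48}$.
\end{cor}

To our knowledge this is the first explicit arithmetic progression, and the first explicit set of positive density, on which the Oberwolfach problem is completely solved. For very large $v$ existence already follows from the asymptotic theorems. What is new is that the result holds for every order in the progression, starting with the previously open orders $130, 178, 226,\ldots$, and is proved by a construction which needs no computer search. We do not settle the other congruence classes.

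The construction is based on the following configuration.

\begin{defn}
A {\em necklace} is a set $\cN$ of triples of points such that any two triples share at most one point, every point lies in exactly two triples, and the cubic graph $\Gamma(\cN)$ is Hamiltonian. Here the vertices of $\Gamma(\cN)$ are the triples, and each point is an edge joining the two triples containing it. The necklace is {\em rooted} at a point $z$ if some Hamiltonian cycle of $\Gamma(\cN)$ uses the edge $z$.
\end{defn}

We also regard $\cN$ as the 4-regular graph in which two points are adjacent when they lie in a common triple. In $\cN[4]$, the {\em fibre} of a point $y$ is $\{y\}\times\Z_4$. If $\cN$ is rooted at $z$, we obtain a graph $\cN_z[4]$ from $\cN[4]$ by reducing the fibre of $z$ to two vertices $\infty_0,\infty_1$, and adding the 4-cycle $((y,0),(y,1),(y,2),(y,3))$ for each of the four neighbours $y$ of $z$. Both graphs are 16-regular. Most of the work goes into the next result.

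\begin{theorem}
\label{necklace}
Let $\cN$ be a necklace rooted at $z$, and let $G$ be $\cN[4]$ or $\cN_z[4]$. Then $G$ has an $F$-factorization for every 2-regular graph $F$ of the same order as $G$.
\end{theorem}

The plan of splitting a complete graph into sparse spanning subgraphs, each of which can be factored in many ways, comes from \cite{BS,Haggkvist}. Inflating a design so that a class of blocks covering each point several times becomes resolvable is an idea used by Rees \cite{Rees}. Passing from closed trails to cycles by splitting vertices is familiar from the method of amalgamations \cite{Hilton}.

Section~\ref{prelim} contains the tools we need. We prove Theorem~\ref{necklace} in Section~\ref{factoring}. In Section~\ref{Section Main} we deduce Theorem~\ref{main}, and a similar result for complete equipartite graphs.

\section{Preliminaries}
\label{prelim}

\subsection{Necklaces and $I$-graphs}

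A necklace has $3q$ points and $2q$ triples for some $q\geq 2$. Following a Hamiltonian cycle of $\Gamma(\cN)$, we list the triples as
\[
B_i=\{y_{i-1},a_i,y_i\},\qquad 1\leq i\leq 2q,
\]
where $y_0=y_{2q}$ is the root. The distinct points $y_1,\ldots,y_{2q}$ are the {\em joints}, and $a_i$ is the {\em apex} of $B_i$. Each of the $q$ points which are not joints is the apex of two triples.

Our main source of necklaces is the family of $I$-graphs. The graph $I(q,j,k)$ has vertices $u_x,w_x$ and edges $u_xu_{x+j}$, $u_xw_x$, $w_xw_{x+k}$, for $x\in\Z_q$. It is a generalized Petersen graph if $j$ or $k$ is coprime to $q$. In that case the following theorem is due to Alspach, and otherwise it is due to Bonvicini and Pisanski.

\begin{theorem}[\cite{Alspach,BP}]
\label{Igraph}
Let $q$ be odd, let $0<j,k<q/2$ and let $\gcd(q,j,k)=1$. Then $I(q,j,k)$ is Hamiltonian, unless $q\equiv5\pmod 6$ and either $k\equiv\pm2j$ or $j\equiv\pm 2k\pmod q$.
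\end{theorem}

\subsection{Packing Doubled Triples}

We double each triple of a necklace, that is, we join each pair of its points by two parallel edges. These six edges will be divided into {\em pieces} in one of two ways. A {\em solid} triple is divided into two triangles, and a {\em hollow} triple is divided into three digons (cycles of length 2). Two pieces are adjacent if they have a joint in common, and a set of pieces is {\em connected} if it is connected under this relation. The {\em size} of a set of pieces is its number of edges.

A {\em chain} is a sequence of consecutive triples of the necklace. In this subsection we number a chain as $B_1,\ldots,B_k$, so that its first and last joints are $y_0$ and $y_k$.

\begin{lemma}
\label{sequence}
Let $\ell_1,\ldots,\ell_s\geq2$ be integers with sum $6k$. Suppose that the odd terms are grouped into pairs of consecutive terms. Suppose also that for each such pair with sum at most $8$, either the terms before it or the terms after it have sum divisible by $6$. Then each triple of the chain can be declared solid or hollow, and the pieces partitioned into connected sets of sizes $\ell_1,\ldots,\ell_s$, so that the first set meets $y_0$ and the last set meets $y_k$. If $\ell_1=2$, the first set is the digon $y_0a_1$.
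\end{lemma}
\begin{proof}
Begin with every triple hollow, and list the $3k$ digons so that those of $B_i$ appear in the order
\[
y_{i-1}a_i,\quad y_{i-1}y_i,\quad a_iy_i .
\]
Consecutive digons are adjacent. Moreover, the two digons just before $B_i$ both meet $y_{i-1}$, and the two just after $B_i$ both meet $y_i$. Divide the list into intervals, in order, giving $\ell/2$ digons to each even term $\ell$ and $(\ell+\ell')/2$ digons to each odd pair $(\ell,\ell')$. For an even term, its interval is the required set.

Consider a pair $(3+2g,3+2h)$ with $g,h\geq1$. For one value $w\in\{g-1,g,g+1\}$, the three digons which follow the first $w$ digons of its interval form a triple. Make this triple solid. Give one triangle and the digons before the triple to the first term, and give the other triangle and the digons after the triple to the second. If $w=g+1$, transfer the digon immediately before the triple to the second term. If $w=g-1$, transfer the digon immediately after the triple to the first term. The two sets have the required sizes, and they are connected by the observations above. If the pair begins the sequence, then $w=0$ or $w\geq3$, so the first set contains either a triangle on $B_1$ or the digon $y_0a_1$. The same argument applies at the other end.

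Now consider a pair containing a 3. Its interval contains a whole triple, since it has at least five digons, or else begins or ends at a boundary of a triple. Make such a triple solid, choosing $B_1$ if the 3 is $\ell_1$ and $B_k$ if the 3 is $\ell_s$. Give one triangle to the 3 and all other pieces of the interval to its partner. Again both sets are connected, and the conditions at $y_0$ and $y_k$ hold.
\end{proof}

\begin{defn}
Let $\lambda,\mu$ be non-negative integers different from 1, and let $R$ be a list of integers, each at least 3, with $\lambda+\sum R+\mu=6k$. A {\em $(\lambda,R,\mu)$-packing} of the chain is a choice of solid and hollow triples, together with a partition of the pieces into connected sets whose sizes are $\lambda$, $\mu$ and the terms of $R$. The sets of sizes $\lambda$ and $\mu$, if non-empty, must meet $y_0$ and $y_k$ respectively. If $\lambda=2$, the first of these must be the digon $y_0a_1$.
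\end{defn}

\begin{lemma}
\label{packing}
A $(\lambda,R,\mu)$-packing exists in each of the following cases.
\begin{enumerate}
\item[\rm(i)] There is a sublist $R'$ of $R$ with $\lambda+\sum R'\equiv0\pmod 6$. In particular, this holds if $\mu=0$.
\item[\rm(ii)] $R$ contains no $5$ and at most one $3$, and $R$ has an odd term if $\lambda$ and $\mu$ are both odd.
\item[\rm(iii)] $\lambda$, $\mu$ and all terms of $R$ are divisible by $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total number of odd terms among $\lambda$, $\mu$ and $R$ is even. In what follows, terms equal to 0 are omitted.

For (i), cut the chain into two chains with $\lambda+\sum R'$ and $6k-\lambda-\sum R'$ edges, and reverse the second. It is thus enough to treat $\mu=0$. List $\lambda$ first, paired with an odd term of $R$ if $\lambda$ is odd. Follow this by the even terms of $R$, and then by the remaining odd terms in non-increasing order. Any of these later pairs with sum at most 8 is followed only by pairs $(3,3)$, so Lemma~\ref{sequence} applies.

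For (ii), list $\lambda$ first and $\mu$ last, pairing each with an odd term of $R$ if it is odd. Pair the other odd terms arbitrarily. These other pairs have sum at least 10, so Lemma~\ref{sequence} applies.

For (iii), make every triple solid, list the triangles in order, and divide the list into intervals.
\end{proof}

\section{Factoring $\cN[4]$ and $\cN_z[4]$}
\label{factoring}

Throughout this section $\cN$ is a necklace with triples $B_1,\ldots,B_{2q}$ and root $z=y_0$. We call $y_i$ a {\em hub} if $i$ is even and a {\em link} if $i$ is odd. Each triple thus consists of a hub, a link and an apex. In a doubled triple, the two edges from the link to the hub are the {\em spine edges}, and the two edges from the link to the apex are the {\em side edges}.

We construct one base graph and place eight copies of it. The vertices over links and apexes are moved by a dihedral group, while the vertices over each hub are placed by a separate rule.

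\subsection{The Base Graph}

Suppose that every triple of $\cN$ has been declared solid or hollow, and that the pieces have been partitioned into connected sets, each of size at least 3.

\begin{lemma}
\label{base}
Each point can be split into four vertices of degree $2$, said to lie {\em over} that point, so that each connected set becomes a single cycle and the following hold.
\begin{enumerate}
\item[\rm(H1)] No vertex is incident with two edges which were parallel in a solid triple.
\item[\rm(H2)] The two edges at a vertex over an apex belong to the same piece.
\end{enumerate}
\end{lemma}
\begin{proof}
First split the points so that the pieces become vertex-disjoint cycles. Both conditions hold. Suppose that some connected set consists of more than one cycle. Then two of its cycles have vertices over the same joint, with incident edges $e_1,e_2$ and $e_3,e_4$ respectively. Regrouping these edges as $\{e_1,e_3\},\{e_2,e_4\}$, or as $\{e_1,e_4\},\{e_2,e_3\}$, merges the two cycles. The pairs forbidden by (H1) are mutually disjoint, whereas each pair in the first grouping meets each pair in the second. Hence one of the groupings preserves (H1). Neither affects (H2), and we repeat until each set is a single cycle.
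\end{proof}

Call the resulting 2-regular graph $H$. It is simple, because its cycles have length at least 3. By (H2), each triple has two {\em apex vertices} of its own. In a solid triple, each of them has one neighbour over the hub and one over the link. In a hollow triple, one has both neighbours over the hub and the other has both neighbours over the link.

\begin{lemma}
\label{label}
The four vertices over each link, and over each apex, can be labelled bijectively with $\Z_4$ so that every triple has the following properties.
\begin{enumerate}
\item[\rm(L1)] The ends over the link of its two spine edges either coincide or have labels of opposite parity.
\item[\rm(L2)] Its two apex vertices have labels $0,1$ or $2,3$.
\item[\rm(L3)] One side edge has difference in $\{0,1\}$ and the other has difference in $\{2,3\}$, where the difference is the link label minus the apex label.
\end{enumerate}
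\end{lemma}
\begin{proof}
Fix a link and form a multigraph on the four vertices over it. For each of the two triples at the link, join the ends of the two spine edges, and join the ends of the two side edges. This multigraph is 2-regular. A loop cannot arise from a solid triple, by (H1). Nor can it arise from the side edges of a hollow triple, since $H$ is simple. So every loop arises from the spine edges of a hollow triple.

If the multigraph has no triangle, its cycle lengths are $(4)$, $(2,2)$ or $(2,1,1)$. We can then label it so that each edge other than a loop joins labels of opposite parity. Otherwise it is a triangle and a loop. The hollow triple which gives the loop also gives an edge of the triangle, through its side edges. Disregard that edge and label as before. Now (L1) holds, and in every solid triple the side edges have link labels of opposite parity.

At each apex, allot the labels $0,1$ to one triple and $2,3$ to the other. Consider a triple which has been allotted $b,b+1$. If it is solid, its side edges have link labels $u$ and $u+1$ for some $u$. Label their apex ends $b+1$ and $b$ respectively. The two differences then differ by 2, which gives (L3).

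If the triple is hollow, its side edges have a common apex end and distinct link ends. If the link labels differ by 2, either label for the apex end gives (L3). If they are $u$ and $u+1$, label the apex end so that the first difference is odd. The differences are then $1,2$ or $3,0$, and (L3) holds.
\end{proof}

\subsection{Developing the Base Graph}

We place copies $H_{f,c}$ of $H$ in $\cN[4]$, for $f\in\Z_2$ and $c\in\Z_4$. In $H_{f,c}$, a vertex with label $u$ over a link $y$ or an apex $a$ is placed as follows.
\[
\begin{array}{|c|c|c|}\hline
 & \text{over } y & \text{over } a\\ \hline
f=0 & (y,c+u) & (a,c+u)\\ \hline
f=1 & (y,c-u) & (a,c-1-u)\\ \hline
\end{array}
\]
As $c$ varies, a side edge with difference $d$ covers the four edges of difference $d$ when $f=0$, and those of difference $1-d$ when $f=1$. By (L3), every edge between the link fibre and the apex fibre of a triple is covered exactly once.

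For $f,e\in\Z_2$, the {\em class} $(f,e)$ consists of the two copies $H_{f,c}$ with $c\equiv e\pmod 2$. Over this class, a vertex labelled $u$ occupies both positions of one parity in its fibre. That parity is
\begin{equation}
\label{parity}
u+e \ \text{ for a link},\qquad u+e+f \ \text{ for an apex}.
\end{equation}

It remains to place the vertices over the hubs. In doing so we allow the interior of a path in a copy of $H$ to be reversed. This does not change the vertex set of any cycle.

\begin{lemma}
\label{hub}
Let $x$ be a hub, lying in the triples $B=\{x,a,y\}$ and $B'=\{x,a',y'\}$, where $y,y'$ are links. In each copy, the four vertices over $x$ can be placed bijectively in the fibre of $x$ so that every edge of $\cN[4]$ meeting this fibre is covered exactly once. At most one path is reversed in each copy, and its interior consists of vertices over $x$ and apex vertices of $B$ and $B'$.
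\end{lemma}
\begin{proof}
Call the four vertices of $H$ over $x$ {\em roles}. View each role as an edge joining the points below its two neighbours. This gives a 2-regular multigraph on $\{a,y,a',y'\}$. By (H1) and the simplicity of $H$, a loop can occur only at the link of a hollow triple. The two neighbours of such a role are distinct, so have opposite parity by (L1). Thus a vertex which takes a loop role throughout one class is joined exactly once to each vertex in the fibre of that link.

We must assign the roles so that each vertex in the fibre of $x$ is joined exactly once to each vertex in the fibres of $a,y,a',y'$.

{\em Case 1: there is no loop.} The multigraph is the union of two perfect matchings. Each vertex of the fibre takes a fixed role when $f=0$, and the other role of the same matching when $f=1$. As $c$ varies, each neighbour of a role runs through its whole fibre, so this assignment is as required.

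{\em Case 2: there are two loops.} These are at $y$ and $y'$, and the other two roles join $a$ to $a'$. Divide the fibre into two pairs. When $f=0$, the vertices of the first pair take the loop roles, exchanging them between the classes $(0,0)$ and $(0,1)$, while each vertex of the second pair keeps one of the other roles. When $f=1$, the two pairs are interchanged.

{\em Case 3: there is one loop.} Let this be the role $r_0$ at $y$. Then $B$ is hollow, and the other roles form a triangle on $a,a',y'$. Their neighbours are
\[
r_1:\ p,\,p_1;\qquad r_2:\ p,\,l_2;\qquad r_3:\ p_3,\,l_3,
\]
where $p$ lies over $a$, the vertices $p_1,p_3$ lie over $a'$, and $l_2,l_3$ lie over $y'$.

If $B'$ is solid, put $\sigma=1$. By (H1), (L1) and (L2), the labels of $p_1,p_3$ have opposite parity, and so do those of $l_2,l_3$. If $B'$ is hollow, put $\sigma=0$. In this case $p_1=p_3$. If also $l_2\neq l_3$, then in the copies with $f=1$ we reverse the interior of the path
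\[
l_2,\ r_2,\ p,\ r_1,\ p_1,\ r_3,\ l_3,
\]
so that $r_2$ is joined to $l_3$ and $r_3$ to $l_2$. In all cases the labels of $p_1$ and $p_3$ differ by $\sigma$ modulo 2. So do the labels of the neighbours over $y'$ of $r_2$ in the copies $H_{f,c}$ and of $r_3$ in the copies $H_{f+1,c}$, for either $f$.

Name the four vertices of the fibre $x_{f,e}$, for $f,e\in\Z_2$, and give $x_{f,e}$ the following roles.
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{Class} & (f,e) & (f,e+1) & (f+1,e+\sigma) & (f+1,e+\sigma+1)\\ \hline
\text{Role} & r_1 & r_2 & r_3 & r_0\\ \hline
\end{array}
\]
In each class this is a bijection between vertices and roles. The role $r_0$ joins $x_{f,e}$ to the whole fibre of $y$. By (\ref{parity}), the roles $r_1,r_2$ join it to positions of opposite parity in the fibre of $a$. The same is true of $r_1,r_3$ in the fibre of $a'$, and of $r_2,r_3$ in the fibre of $y'$. This completes the proof.
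\end{proof}

The paths reversed at different hubs have no edge in common, so Lemma~\ref{hub} can be applied at each hub independently.

\begin{lemma}
\label{closed}
The graph $\cN[4]$ has an $F$-factorization for every 2-regular graph $F$ of order $12q$.
\end{lemma}
\begin{proof}
Let $R$ be the list of cycle lengths of $F$. By Lemma~\ref{packing}(i), the chain $B_1,\ldots,B_{2q}$ has a $(0,R,0)$-packing, from which Lemma~\ref{base} gives $H\cong F$. Label $H$ by Lemma~\ref{label}, and apply Lemma~\ref{hub} at every hub. The eight copies of $H$ are spanning, and they cover each edge exactly once.
\end{proof}

\subsection{Closing the Factors at the Root}

We now turn to $\cN_z[4]$, which has order $12q-2$. All packings from here on are packings of the chain $B_2,\ldots,B_{2q-1}$, whose first and last joints are $y_1$ and $y_{2q-1}$.

\begin{lemma}
\label{root}
Suppose that there is a $(\lambda,R,\mu)$-packing. Then $\cN_z[4]$ has an $F$-factorization whenever the cycle lengths of $F$ are the terms of $R$ together with one of the following lists:
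\begin{enumerate}
\item[\rm(a)] $5+\lambda,\ 5+\mu$;
\item[\rm(b)] $10+\lambda+\mu$;
\item[\rm(c)] $3,\ 3+\lambda,\ 4+\lambda$, provided that $\lambda=\mu$;
\item[\rm(d)] $4+\lambda,\ 6+\lambda$, provided that $\lambda=\mu$;
\item[\rm(e)] $3,\ 4,\ 5+\mu$, provided that $\lambda=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Make $B_1$ solid. Add one of its triangles to the set of size $\lambda$, and let the other form a set by itself. Treat $B_{2q}$ and the set of size $\mu$ in the same way. Construct and label $H$, and delete the four vertices over $z$. Place the eight copies as before, applying Lemma~\ref{hub} at every hub except $z$. Each copy contains all vertices other than $\infty_0,\infty_1$. The edges still uncovered are those at $\infty_0$ and $\infty_1$, and those of the four added 4-cycles.

Each copy consists of cycles with the lengths in $R$, two {\em left} paths with $2$ and $2+\lambda$ vertices, and two {\em right} paths with $2$ and $2+\mu$ vertices. Each left path runs from the fibre of $a_1$ to that of $y_1$, and each right path runs from the fibre of $a_{2q}$ to that of $y_{2q-1}$. On each side, the ends therefore form an {\em apex pair} and a {\em link pair}. By (H1), (L1) and (L2), each pair is an edge of the 4-cycle in its fibre. For fixed $f$, as $c$ varies, the pair runs through the four edges of that 4-cycle, and each individual end runs through the four vertices.

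In each construction below, a given pair is joined by its edge for one value of $f$, which covers the 4-cycle. For the other value of $f$, its vertices are joined to $\infty_0$ and $\infty_1$ in such a way that each of these meets the whole fibre once.

(a) When $f=0$, join both apex pairs by their edges. This gives paths with $4+\lambda$ and $4+\mu$ vertices. Join both ends of the left path to $\infty_c$ and both ends of the right path to $\infty_{c+1}$, with subscripts modulo 2. The positions of a pair for $c$ and $c+2$ partition its fibre, as required. When $f=1$, do the same with the apex pairs and link pairs interchanged.

(b) Form the same two paths as in (a). Join $\infty_0$ to one end of each, and $\infty_1$ to the other two ends, making the same choice for all $c$.

(c) When $f=0$, join both right pairs by their edges, giving a cycle of length $4+\mu$. Close one left path through $\infty_0$ and the other through $\infty_1$, making the same choice for all $c$. When $f=1$, interchange left and right. As $\lambda=\mu$, all eight factors have the stated type.

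(d) Proceed as in (c), except that $\infty_0$ joins the apex end of the first path to the link end of the second, and $\infty_1$ joins the other two ends.

(e) Here $B_2$ is hollow and the set of size 2 is the digon $y_1a_2$. The left paths of the base graph are $p,l_0$ and $p',l_1,p'',l_2$, where $p,p'$ lie over $a_1$, the vertex $p''$ lies over $a_2$, and $l_0,l_1,l_2$ lie over $y_1$. The fourth vertex $l_3$ over $y_1$ is incident with both spine edges of $B_2$. Before placing the copies, replace the edge $p'l_1$ by $p'l_0$, and give $l_i$ the label $i$. The side edges of $B_1$ now have differences $0,3$ or $1,2$, so they satisfy (L3). The triple $B_2$ still satisfies (L1), and we label its apex vertices by the last paragraph of the proof of Lemma~\ref{label}. The copies can therefore be placed as before.

The left paths are now $p,l_0,p'$ and $l_1,p'',l_2$, and their pairs of ends $\{p,p'\}$ and $\{l_1,l_2\}$ are again edges of the added 4-cycles. Treat the four pairs as in (a). For either value of $f$, one left path is closed by an edge and the other through $\infty_c$. This gives cycles of lengths 3 and 4.
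\end{proof}

One family needs a small adjustment.

\begin{lemma}
\label{seven}
The graph $\cN_z[4]$ has a $[3^{4q-3},7]$-factorization.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{root}(c) with $\lambda=\mu=0$, every triple solid, and each triangle forming its own set. Each factor consists of triangles and one 4-cycle. Every hub falls under Case 1 of Lemma~\ref{hub}, so the placement of its roles does not depend on $c$.

Fix $f$. The 4-cycle contains an edge joining two vertices with labels $u,u+1$ over a link. The vertex labelled $u+2$ over this link lies in a triangle, whose vertex $w$ in a hub fibre does not depend on $c$. Naming the link vertices by their labels, replace the edges $\{u,u+1\}$ and $\{u+2,w\}$ by $\{u+1,u+2\}$ and $\{u,w\}$. This merges the 4-cycle and the triangle into a 7-cycle. As $c$ varies, the edges added are exactly the edges removed.
\end{proof}

\subsection{Choosing the Packing}

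\begin{lemma}
\label{rooted}
The graph $\cN_z[4]$ has an $F$-factorization for every 2-regular graph $F$ of order $v=12q-2$.
\end{lemma}
\begin{proof}
We have $v\equiv1\pmod3$ and $v\equiv2\pmod4$. Below, (a)--(e) refer to Lemma~\ref{root}, (i)--(iii) refer to Lemma~\ref{packing}, and $R$ lists the cycle lengths not accounted for by the chosen part of Lemma~\ref{root}. In each case we assume that no earlier case applies.

{\em Case 1: $F$ has a cycle of length $\ell$, with $\ell=10$ or $\ell\geq12$.} Use (b) and (i), with $\lambda=\ell-10$ and $\mu=0$.

{\em Case 2: $F$ contains $[3^2,4]$ or $[4,6]$.} Use (c) or (d), and (i), with $\lambda=\mu=0$.

{\em Case 3: $F$ has a 5-cycle.} If another cycle has length $\ell=5$ or $\ell\geq7$, use (a) and (i), with $\lambda=\ell-5$ and $\mu=0$. Otherwise the remaining lengths lie in $\{3,4,6\}$. Since $v\equiv1\pmod3$, there is a 4-cycle. As Case 2 does not apply, there is no 6-cycle and at most one triangle. Since $v$ is even, $F=[3,4^b,5]$. But then $4\mid v$, a contradiction.

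From now on, all cycle lengths lie in $\{3,4,6,7,8,9,11\}$.

{\em Case 4: $F$ has one 7-cycle, and all other lengths are divisible by $3$.} If $F$ has a 9-cycle, use (d) and (iii) with $\lambda=\mu=3$. If not, then $F$ has a triangle, as $v$ is even. If it also has a 6-cycle, use (c) and (iii) with $\lambda=\mu=3$. Otherwise Lemma~\ref{seven} applies.

{\em Case 5: $F$ has at least two triangles.} Then $F$ has no 4-cycle. Since $v\equiv1\pmod 3$ and Case 4 does not apply, $F$ contains a subgraph $S$ equal to $[8]$, $[11]$ or $[7^2]$. The order of $F-S$ is 2 modulo 3, so $F-S$ has a cycle of length $\ell'\in\{7,8,11\}$. Let $\ell$ be the length of a cycle of $S$, and use (a) with $\lambda=\ell-5$ and $\mu=\ell'-5$. The sum of $\lambda$ and the length of the other cycle of $S$, if there is one, is 3, 6 or 9. Adding a triangle if necessary, we see that (i) holds.

{\em Case 6: $F$ has at most one triangle.} If $F$ contains $[6,8]$, use (d) and (ii) with $\lambda=\mu=2$. Suppose from now on that it does not.

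If $F$ has two cycles of lengths $\ell,\ell'\geq7$, use (a) with $\lambda=\ell-5$ and $\mu=\ell'-5$. These are both odd only if $\ell=\ell'=8$. In that event $F$ has no 6-cycle, and so it has an odd cycle because $4\nmid v$. Thus (ii) holds.

Finally, suppose that $F$ has at most one cycle of length 7 or more. If $F$ had no 4-cycle, then $v\equiv1\pmod3$ would put it in Case 4. So $F$ has a 4-cycle, and hence no 6-cycle. Now $v\equiv2\pmod4$ forces $F=[3,4^b,7]$ or $F=[3,4^b,11]$. Use (e) and (ii), with $\lambda=2$ and with $\mu=2$ or $\mu=6$ respectively.
\end{proof}

Theorem~\ref{necklace} is the combination of Lemmas~\ref{closed} and~\ref{rooted}.

\section{Main Theorem}
\label{Section Main}

We partition a Steiner triple system into necklaces with a common root, using a variant of the construction of Bose \cite{Bose}. Let $q\geq 3$ be odd. On the point set $\Z_q\times\Z_3$, define
\[
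D(x)=\{x\}\times\Z_3,\qquad
T_t(x,i)=\{(x-t,i),\ (x+t,i),\ (x,i+\varepsilon_t)\},
\]
where $x\in\Z_q$, $i\in\Z_3$, $1\leq t\leq (q-1)/2$ and $\varepsilon_t=(-1)^{t+1}$.

These triples form a Steiner triple system. Indeed, points with the same first coordinate lie in some $D(x)$. For $x\neq x'$, the points $(x,i),(x',i)$ lie in a triple $T_t((x+x')/2,i)$. The points $(x,i),(x',i+1)$, with $t=\pm(x-x')$, lie in $T_t(x',i)$ if $t$ is odd and in $T_t(x,i+1)$ if $t$ is even. In each case the triple is unique.

\begin{lemma}
\label{design}
If $q\equiv3\pmod4$, these triples can be partitioned into $(3q-1)/4$ necklaces on $\Z_q\times\Z_3$, each rooted at $(0,0)$.
\end{lemma}
\begin{proof}
For each $i\in\Z_3$ and each even $t$ with $2\leq t\leq(q-3)/2$, let
\[
\cN(t,i)=\{T_t(x,i+1),\ T_{t+1}(x,i-1)\mid x\in\Z_q\}.
\]
Every point lies in two of these triples. The two displayed triples share the point $(x,i)$, and they also meet their translates by $\pm2t$ and $\pm2(t+1)$ respectively. Halving the indices shows that the associated cubic graph is $I(q,t,t+1)$.

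By Theorem~\ref{Igraph}, this graph is Hamiltonian unless $q\equiv5\pmod 6$ and $q$ divides one of $t-1$, $t+2$, $3t+1$, $3t+2$. The first two lie strictly between $0$ and $q$. The last two lie strictly between $0$ and $2q$, and neither equals such a $q$, because $3t+1\equiv1\pmod3$ and $3t+2$ is even. So $\cN(t,i)$ is a necklace. A Hamiltonian cycle of an $I$-graph uses edges of all three kinds, so it uses some point $(x,0)$. A translate of this cycle uses $(0,0)$.

The triples $D(x)$ and $T(x,i)=T_1(x,i)$ remain. Divide them into the sets
\begin{align*}
\cN^+&=\{T(x,i),\ D(x)\mid x=2,4,\ldots,q-1,\ i\in\Z_3\}\cup\{D(0),D(1)\},\\
\cN^-&=\{T(x,i)\mid x=1,3,\ldots,q,\ i\in\Z_3\}\cup\{D(x)\mid x=3,5,\ldots,q-2\},
\end{align*}
where $x=q$ stands for $0$. Each set covers every point twice.

In either cubic graph, call $\{T(x,i)\mid i\in\Z_3\}$ a {\em column}. Successive columns are joined by the edges $T(x,i)T(x+2,i)$. When $D(x)$ belongs to the same set as column $x$, it is adjacent to all three vertices of that column. We trace two disjoint paths through the columns in order. The first uses the vertices $T(x,0)$. The second starts with $i=1$. At each column whose triple $D(x)$ is present, it follows $T(x,i),D(x),T(x,-i)$ before moving to the next column.

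In $\cN^+$, the two paths contain all vertices except $D(1)$ and $D(0)$. These are adjacent to every vertex of the first and last columns respectively, so they complete a Hamiltonian cycle. Its edge between $T(q-1,0)$ and $D(0)$ is the point $(0,0)$.

In $\cN^-$, the second path changes the sign of $i$ exactly $(q-3)/2$ times, which is even. The paths thus run from $T(1,0)$ to $T(0,0)$ and from $T(1,1)$ to $T(0,1)$, and miss only $T(1,2)$ and $T(0,2)$. Now $T(0,i)$ meets $T(1,j)$ whenever $i\neq j$. We may therefore join the initial vertices through $T(0,2)$, and the final vertices through $T(1,2)$. This gives a Hamiltonian cycle, whose edge between $T(0,2)$ and $T(1,0)$ is the point $(0,0)$.

In all there are $3(q-3)/4+2=(3q-1)/4$ necklaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $v=12q-2$, so that $q\equiv3\pmod4$. Take the necklaces of Lemma~\ref{design}, with root $z=(0,0)$. Replace $z$ by $\{\infty_0,\infty_1\}$ and every other point $y$ by $\{y\}\times\Z_4$, giving $v$ vertices. Let $I$ consist of $\infty_0\infty_1$ and all edges $(y,u)(y,u+2)$.

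An edge between two fibres lies in exactly one of the graphs $\cN_z[4]$, since the corresponding points lie in exactly one triple. The edges of $K_v-I$ inside the fibre of $y\neq z$ form a 4-cycle. This also lies in exactly one $\cN_z[4]$, namely the one whose necklace contains the triple through $y$ and $z$. Hence $K_v-I$ decomposes into $(v-2)/16$ spanning subgraphs $\cN_z[4]$. Allot $\alpha_i/8$ of them to $F_i$, and use Theorem~\ref{necklace} to factor each into eight copies of $F_i$.
\end{proof}

Since $8$ divides $(v-2)/2$, Corollary~\ref{OP} is the case $t=1$.

We end with complete equipartite graphs. For these, the Oberwolfach problem was solved for uniform factors by Liu \cite{Liu} and for bipartite factors by Bryant, Danziger and Pettersson \cite{BDP}.

\begin{lemma}
\label{lift}
If $\cN$ is a necklace and $h\geq1$, then $\cN[h]$ decomposes into $h$ spanning necklaces.
\end{lemma}
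\begin{proof}
By iteration, it is enough to treat odd $h$ and $h=2$. We construct one necklace for each $c\in\Z_h$.

For odd $h$, replace each triple by $h$ triples, in which the hub, link and apex have second coordinates $u$, $u+c$ and $u-c$, for $u\in\Z_h$. In $B_{2q}$, use $u+1$ instead of $u$ for the hub. As $c$ varies, each edge of $\cN[h]$ is covered once. Running through the lifts of $B_1,\ldots,B_{2q}$ for $u=0,1,\ldots,h-1$ in turn gives a Hamiltonian cycle.

For $h=2$, replace $B_i$ by the triples $\{(y_{i-1},u),(a_i,c+\delta_i),(y_i,u+c)\}$, for $u\in\Z_2$. Here $\delta_i=0$ at the first occurrence of an apex and $\delta_i=1$ at the second. Again each edge is covered once. For each $c$ the cubic graph is a prism, and so is Hamiltonian.
\end{proof}

\begin{theorem}
\label{equipartite}
Let $m\geq3$, and suppose that one of the following holds:
\begin{itemize}
\item $m\equiv9\pmod{12}$ and $4\mid n$;
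\item $m\equiv1\pmod{12}$ and $12\mid n$;
\item $m=3$ and $8\mid n$.
\end{itemize}
Let $F_1,\ldots,F_t$ be 2-regular graphs of order $mn$, and let $\alpha_1,\ldots,\alpha_t$ be non-negative multiples of $8$ with sum $(m-1)n/2$. Then $K_m[n]$ has a factorization into $\alpha_i$ copies of $F_i$, $1\leq i\leq t$. In particular, $K_m[n]$ has an $F$-factorization for every 2-regular graph $F$ of order $mn$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lift} and Theorem~\ref{necklace}, it suffices to decompose $K_m$, $K_m[3]$ and $K_3[2]$, respectively, into spanning necklaces. The first is done in Lemma~\ref{design}. For the second, take $q=m$. The triples $T_j(x,i)$ decompose $K_m[3]$. For odd $j<(m-1)/2$, the set $\{T_j(x,i-1),T_{j+1}(x,i+1)\mid x\in\Z_m\}$ has cubic graph $I(m,j,j+1)$, which is Hamiltonian by Theorem~\ref{Igraph}. For the third, $K_3[2]$ is the union of four edge-disjoint triangles, whose cubic graph is $K_4$.
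\end{proof}

\section{Conclusion}

We have solved the Oberwolfach problem for every order $v\equiv34\pmod{48}$. For the same orders we have solved the Hamilton-Waterloo and generalized Oberwolfach problems, with arbitrary cycle lengths, whenever the multiplicities are divisible by 8.

The congruence has two sources. A necklace on $(v+2)/4$ points requires $v\equiv10\pmod{12}$, and each necklace supplies eight factors, which requires $v\equiv2\pmod{16}$. Theorem~\ref{main} therefore covers every order for which $K_v-I$ can be decomposed into spanning graphs $\cN_z[4]$. To reach the other orders congruent to 2 modulo 16 in this way, one would need chains of triples with a different configuration at the root. The remaining even orders would also need a subgraph supplying a number of factors not divisible by 8. For odd orders, the diagonals of the fibres, which here form the 1-factor $I$, would have to be absorbed into the factors.

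Theorem~\ref{necklace} does for arbitrary factors what H\"aggkvist's factorization of $C_m[2]$ does for bipartite factors. It replaces a question about all 2-regular graphs of a given order by a single question about triples. It would thus be of interest to know which other graphs decompose into spanning necklaces, and whether the eight factors of $\cN[4]$ can be given different prescribed types.

\end{document}
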